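\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\e{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\oP{o_{\P}}
\def\OP{\mathcal{O}_{\P}}
\def\abs#1{\lvert#1\rvert}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{Sharp bounds on the global return map\\
for stochastic mixed-mode oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the global return map of a fast--slow stochastic differential equation
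with one fast and two slow variables, which takes sample paths through a regular
fold and back to a Poincar\'e section. Berglund, Gentz and Kuehn estimated its
fluctuations when the noise intensities on the fast and slow variables satisfy
$\sigma\ll\eps^{1/2}$ and $\sigma'\ll\eps^{2/3}$, where $\eps$ is the timescale
ratio. We prove a tail bound which requires no relation between $\eps$, $\sigma$
and $\sigma'$. For generic systems we prove a matching lower bound at all small
distances, as soon as $\sigma'$ and $\sigma^2\abs{\log\eps}$ are small. The
weak-noise spreading turns out to be $\sigma'+\sigma\eps^{1/6}$, which corrects
the earlier estimate. We also determine the asymptotic law of the return point,
uniformly in the relative sizes of the three parameters.
\end{abstract}

\section{Introduction}

Time series from chemical reactors and from neurons often consist of groups of
small oscillations separated by large excursions. A standard explanation of these
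mixed-mode oscillations (MMOs) uses a system with one fast variable $x$, two slow
variables $y,z$ and a small timescale ratio $\eps$~\cite{BKW,Survey}. A folded
node produces the small oscillations. A relaxation loop, called the global
return, then takes the orbit through a regular fold and back towards the folded
node. The coordinate $z_1$ at which the orbit comes back selects the next pattern.

Berglund, Gentz and Kuehn~\cite{BGK} added white noise of intensity $\sigma$ to
the fast variable and of intensity $\sigma'$ to the slow ones, and described the
dynamics by a random Poincar\'e map. Their theorem on the global
return~\cite[Theorem~6.1]{BGK} compares the return point $(x_1,z_1)$ with its
deterministic value $(x_1^*,z_1^*)$. It asserts that for $h\le h_0$ and
$h^2/h_0\le h_1\le h$,
\begin{multline}\label{eq:old}
\P\bigl\{\abs{x_1-x_1^*}>h\text{ or }\abs{z_1-z_1^*}>h_1\bigr\}\\
\le\frac C\eps\Bigl(\e^{-\kappa h^2/(\sigma^2+\sigma'^2)}
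+\e^{-\kappa h_1^2/(\sigma^2\eps\abs{\log\eps}+\sigma'^2)}
+\e^{-\kappa\eps/(\sigma^2+\sigma'^2\eps^{-1/3})}\Bigr)\;.
\end{multline}
The right-hand side can only be small if $\sigma\ll\eps^{1/2}$ and
$\sigma'\ll\eps^{2/3}$. Our aim is to find the true tail of $z_1-z_1^*$ without
these restrictions.

The passage through a noisy fold has mostly been studied for a scalar equation
with a prescribed, slowly varying parameter. Berglund and
Gentz~\cite{BGhyst,BGbook} showed that paths jump early once $\sigma$ exceeds
$\sqrt\eps$, and we borrow their method of controlling stochastic convolutions
block by block. The jump time in the normal form is discussed in~\cite{PLP,HB}.
Up to a reversal of time, that normal form is the Riccati equation which
Ram\'irez, Rider and Vir\'ag~\cite{RRV} associate with the Tracy--Widom$_\beta$
law. The limits of this law are treated in~\cite{AD} for $\beta\to0$ and
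in~\cite{EPS,CLS} for $\beta\to\infty$; we use these facts as inputs. Bergeot,
Berglund and Zogheib~\cite{BBZ} put the noise on the slow variable of the normal
form, and expand two moments of the jump point using derivatives of a
deterministic exit map. A similar map appears in Section~\ref{ssec:small}. When
$\sigma^2\abs{\log\eps}$ has order $1$, jumps occur far from the
fold~\cite{Freidlin,MVE}. In the global return, the slow variables are random, are
driven by the fast one, and have to be followed around the whole loop. We know of
no published improvement of~\eqref{eq:old} in this setting.

The answer is expressed by the function
\begin{equation}\label{eq:Phi}
\Phi(h)=1\wedge\biggl[\exp\biggl\{-\frac{h^2}{\sigma'^2}\biggr\}
+\biggl(1+\frac{\sigma^2}\eps\biggr)
\exp\biggl\{-\frac{h^2}{\sigma^2(\eps^{1/3}+h^{1/2})}\biggr\}\biggr]\;.
\end{equation}
Section~\ref{sec:setup} lists the assumptions. Section~\ref{sec:seg} deals with
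the attracting parts of the orbit, and Section~\ref{sec:fold} with the fold. These
estimates are assembled in Section~\ref{sec:main} into three results:
\begin{itemize}
\item \textbf{Theorem~\ref{thm:upper}} \emph{(upper bound)} gives
$\P\{\abs{z_1-z_1^*}>h\}\le C\Phi(ch)$ for all small $\eps,h$ and all
$\sigma,\sigma'\le1$;
\item \textbf{Theorem~\ref{thm:law}} \emph{(law of the return point)} splits $z_1$
into a Gaussian part and an independent part due to the fold, whenever $\eps$,
$\sigma'$ and $\sigma^2\abs{\log\eps}$ tend to zero;
\item \textbf{Theorem~\ref{thm:lower}} \emph{(lower bound)} gives
$\P\{\abs{z_1-z_1^*}>h\}\ge c\Phi(Ch)$ for generic systems, when these three
quantities and $h$ are small.
\end{itemize}
It follows that~\eqref{eq:old} is false in general, and becomes true when
$\eps\abs{\log\eps}$ is replaced by $\eps^{1/3}$. The case $\sigma=\sigma'$
simulated in~\cite{BGK} is not affected. This is explained in
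Section~\ref{ssec:cons}, and Section~\ref{sec:Koper} checks the assumptions for
the Koper model. The passage near the folded node, which is the subject
of~\cite{BGK12} and of the local theorems in~\cite{BGK}, is not considered here.

\medskip\noindent
\textbf{Notations:} The positive constants $c,C$ depend on the coefficients and
the starting point only, and may change from line to line. We always take $\eps$
small. We write $a\asymp b$ for $cb\le a\le Cb$, $a\ll b$ for $a/b\to0$, and
$\wedge,\vee$ for minimum and maximum. Subscripts $x,Y,\xi$ denote derivatives,
and gradients are row vectors.

\section{The global return -- The setup}\label{sec:setup}

With $Y=(y,z)$, $X=(x,Y)$ and a multidimensional standard Brownian motion $W$,
consider
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd x_s&=\frac1\eps f(X_s)\dd s+\frac\sigma{\sqrt\eps}F(X_s)\dd W_s\;,\\
\dd Y_s&=g(X_s)\dd s+\sigma'G(X_s)\dd W_s\;,
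\end{aligned}
\end{equation}
where $g=(g_1,g_2)$, $0<\sigma,\sigma'\le1$, and $X_0=P$ is fixed. For $\eps=0$
one has the fast flow $x'=f$ with $Y$ frozen, and the slow flow $\dot Y=g$ on
$\{f=0\}$. A point of $\{f=0\}$ is attracting if $f_x<0$. The section $\Sigma_1$
is a compact rectangle in a plane $\{y=y_1\}$.
\begin{itemize}
\item[(A0)] The coefficients are smooth in $(X,\eps)$, and bounded together with
their derivatives.
\item[(A1)] The fast orbit of $P$ converges to an attracting point. The slow orbit
$\bar X^-_s$ of this point is attracting for $0\le s<T_-$ and reaches
$p_*=(x_*,Y_*)$ at time $T_-$.
\item[(A2)] The point $p_*$ is a regular fold: $f_x=0$, $f_{xx}>0$ and $f_Yg>0$ at
$p_*$.
\item[(A3)] There is an attracting point $(x^+,Y_*)$ with $x^+>x_*$ and
$f(x,Y_*)>0$ for $x_*<x<x^+$. Its slow orbit $\bar X^+_s$ is attracting for
$0\le s\le T_+$, and crosses the interior of $\Sigma_1$ transversally at time
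$T_+>0$. The singular orbit formed by these four pieces does not meet $\Sigma_1$
earlier.
\item[(A4)] The matrix $\binom FG$ has rank $3$ along the singular orbit.
\end{itemize}
This is the global return of~\cite{BGK}, except that we ask for smooth
coefficients and do not count derivatives. Boundedness is no restriction, because
all our estimates come from paths staying near the singular orbit. The lower bound
requires one generic condition more:
\begin{itemize}
\item[(A5)] The vectors $g(x_*,Y_*)$ and $g(x^+,Y_*)$ are linearly independent.
\end{itemize}

Let $(x_1,y_1,z_1)$ be the first point at which the sample path hits $\Sigma_1$,
with $x_1=z_1=\infty$ if there is none. Let $(x_1^*,y_1,z_1^*)$ be this point for
$\sigma=\sigma'=0$ and the same $\eps$.

We denote by $J^\pm(s,r)$ the principal solutions of the linearized slow flows
\[
\dot\eta=(g_Y-g_xf_Y/f_x)(\bar X^\pm_s)\,\eta\;.
\]
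Since $\abs{f_x(\bar X^-_s)}\asymp(T_--s)^{1/2}$, the matrix $J^-$ extends
continuously to $s=T_-$. For $Y$ near $Y_*$, let $\Psi(Y)$ be the $z$-coordinate
at which the slow orbit starting above $Y$, near $x^+$, reaches $\Sigma_1$. Then
\[
q(s)=\bigl(-(g_2/g_1)(\bar X^+_{T_+}),\,1\bigr)J^+(T_+,s)
\quad\text{satisfies}\quad q(0)=\nabla\Psi(Y_*)\;.
\]
The kernel of $q(0)$ is spanned by $g(x^+,Y_*)$, so (A5) says that
$q(0)g(p_*)\ne0$.

Three scales will be used throughout:
\begin{equation}\label{eq:scales}
L=1+\log(1\vee\sigma^2/\eps)\;,\qquad
\ell_0=(\eps+\sigma^2L)^{2/3}\;,\qquad w=\sigma\ell_0^{1/4}L^{-1/2}\;.
\end{equation}
Both $\sigma^2L$ and $\eps L$ are at most $\ell_0^{3/2}$, so that
\begin{equation}\label{eq:rel}
wL\le\ell_0\;,\qquad \sigma^2+\sigma\sqrt\eps\le2w\ell_0^{1/2}\;.
\end{equation}
If $\sigma^2\le\eps$, then $L=1$ and $w\asymp\sigma\eps^{1/6}$. If
$\sigma^2\ge\eps$, then $w\asymp\sigma^{4/3}L^{-1/3}$, $w\ge\eps^{2/3}$ and
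$wL\asymp\ell_0$.

\section{The attracting segments}\label{sec:seg}

\subsection{Deviations from a deterministic solution}

A \emph{segment with parameter $\ell'\in[\eps^{2/3},1]$} is a deterministic
solution $(X^{\det}_s)_{0\le s\le T}$, $T\le C$, for which
$a(s)=f_x(X^{\det}_s)$ and $\rho(s)=(\ell'+T-s)^{1/2}$ satisfy
\[
\abs a\le C\rho\ \text{ on }[0,T]\;,\qquad a\le-c\rho\ \text{ on }[C\eps,T]\;.
\]
Put $\cK(s,r)=\exp\{\eps^{-1}\int_r^sa\}$. By concavity of $\rho$ we have
$\cK(s,r)\le C\e^{-c\rho(r)(s-r)/\eps}$ for $r\le s$. As $\rho$ decreases,
\begin{equation}\label{eq:kernel}
\int_0^s\cK(s,r)\dd r\le\frac{C\eps}{\rho(s)}\;,\qquad
\int_r^T\cK(s,r)\dd s\le\frac{C\eps}{\rho(r)}\;.
\end{equation}
The deviations $D=x-x^{\det}$ and $\eta=Y-Y^{\det}$ obey
\begin{align*}
\eps\dd D&=(aD+f_Y\eta+R_1)\dd s+\sigma\sqrt\eps\,F(X)\dd W\;,\\
\dd\eta&=(g_xD+g_Y\eta+R_2)\dd s+\dd N\;,\qquad N_s=\sigma'\int_0^sG(X)\dd W\;,
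\end{align*}
where the derivatives are taken at $X^{\det}_s$ and
$\abs{R_i}\le C(D^2+\abs\eta^2)$. Variation of constants gives
\begin{equation}\label{eq:D}
D_s=Z_s+\cK(s,0)D_0+\frac1\eps\int_0^s\cK(s,r)(f_Y\eta+R_1)\dd r\;,
\end{equation}
with $Z_s=\sigma\eps^{-1/2}\int_0^s\cK(s,r)F(X_r)\dd W_r$. To eliminate $g_xD$ from
the slow equation, let $p(s)=-\eps^{-1}\int_s^T\cK(r,s)g_x\dd r$. Then
$\eps\dot p+ap=g_x$ and $\abs p\le C/\rho$. Differentiating $\eps pD$, we find
\begin{equation}\label{eq:eta}
\eta_s=\eta_0+\eps\bigl[pD\bigr]_0^s
+\int_0^s\bigl[(g_Y-pf_Y)\eta+R_2-pR_1\bigr]\dd r+N_s-M_s\;,
\end{equation}
where $M_s=\sigma\sqrt\eps\int_0^spF(X)\dd W$.

All error probabilities will be of the following form, with varying constants:
\[
\cE(h,\ell)=C\exp\biggl\{-\frac{ch^2}{\sigma'^2}\biggr\}
+C\,\frac{\ell^{3/2}}\eps\exp\biggl\{-\frac{ch^2}{\sigma^2\sqrt\ell}\biggr\}\;.
\]

\begin{prop}\label{prop:seg}
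There is a $c_0>0$ with the following property. Take a segment with parameter
$\ell'\ge\ell\ge\eps^{2/3}$, and let $\abs{X_0-X_0^{\det}}\le h\le c_0\ell$. Then,
outside an event of probability at most $\cE(h,\ell)$,
\[
\sup_{[0,T]}\abs\eta\le Ch\;,\qquad
\sup_{[0,T]}\bigl(\abs D+\abs Z\bigr)\le Ch/\sqrt\ell\;.
\]
\end{prop}

\begin{proof}
Put $H=h/\sqrt\ell$ and $A=h^2/(\sigma^2\sqrt\ell)$. We may assume $A\ge1$, since
the bound is trivial otherwise. Going backwards from $T$, cut $[0,T]$ into blocks
on which $\rho$ has integral $\eps$, the last one being possibly shorter. The
right end $s_j$ of block number $j\ge0$ satisfies
$\rho(s_j)^3\ge\ell^{3/2}+j\eps$. On this block
$\abs{Z_s}\le C\abs{\cK(s_j,s)Z_s}$, and $\cK(s_j,s)Z_s$ is a martingale on
$[0,s_j]$ with quadratic variation at most $C\sigma^2/\rho(s_j)$.
Lemma~\ref{lem:mart} yields
\[
\P\{\sup\abs Z>H\}\le2\sum_{j\ge0}\e^{-cA(1+j\eps\ell^{-3/2})^{1/3}}
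\le C\frac{\ell^{3/2}}\eps\e^{-cA}\;.
\]
The quadratic variations of $N$ and $M$ are at most $C\sigma'^2$ and
$C\sigma^2\eps\abs{\log\eps}\le C\sigma^2\sqrt\ell$. Thus $\abs Z\le H$ and
$\abs N+\abs M\le h$ outside an event of probability $\cE(h,\ell)$.

Let $C_1$ be large, and consider the times up to which $\abs\eta\le C_1h$ and
$\abs D\le C_1H$. Since $H^2\le c_0h$ and $\eps H/\rho\le\eps^{1/3}h$, we then
have $\abs{R_i}\le h$ and $\eps\abs{pD}\le h$, provided $c_0$ and $\eps$ are small.
As $\int_0^T\rho^{-1}\le C$, Gronwall's lemma and~\eqref{eq:eta} give
$\abs\eta\le Ch$, and then~\eqref{eq:D} gives $\abs D\le CH$. Here $C$ does not
depend on $C_1$, so the bounds persist up to time $T$.
\end{proof}

\begin{cor}\label{cor:K}
Let $\Delta\ge\sigma'+w$, let $K$ be large, and set
\begin{equation}\label{eq:choice}
\ell=K^2(\ell_0+\Delta)\;,\qquad h=K(\Delta+wL)\;.
\end{equation}
Then $h\le\ell/K$ and $\cE(h,\ell)\le C\e^{-cK}$.
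\end{cor}

\begin{proof}
The first claim follows from~\eqref{eq:rel}. We have
$(wL)^2=\sigma^2L\sqrt{\ell_0}$. Distinguishing $\Delta\le\ell_0$ and
$\Delta\ge\ell_0$, we obtain $A=h^2/(\sigma^2\sqrt\ell)\ge KL/2$ and
$\ell^{3/2}\le CK^3(\eps+\sigma^2A)$. Since $\sigma^2/\eps\le\e^L$, it follows
that $\cE(h,\ell)\le C\e^{-cK^2}+CK^3A\e^{L-cA}$.
\end{proof}

\subsection{Linear response}\label{ssec:lin}

In asymptotic statements we take a sequence of parameters and of scales $\Delta$
such that
\begin{equation}\label{eq:seq}
\eps\to0\;,\qquad\sigma^2\abs{\log\eps}\to0\;,\qquad\sigma'+w\le\Delta\to0\;.
\end{equation}
Then $\ell_0\to0$. We choose $\ell,h$ by~\eqref{eq:choice}, pass to the limit
along the sequence, and \emph{afterwards} let $K\to\infty$. The symbol
$\oP(\Delta)$ and convergence in probability refer to this iterated limit. The
symbol $\OP$ refers to fixed $K$, while ``tight'' is meant uniformly in $K$. By
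Corollary~\ref{cor:K}, events of probability $\cE(h,\ell)$ may be discarded.

\begin{prop}\label{prop:lin}
Take segments with parameter at least $\ell$ that converge, pointwise for $s>0$,
to $\bar X^\pm$. If $\abs{X_0-X_0^{\det}}/\Delta$ is tight, then uniformly in $s$
\[
\eta_s=J^\pm(s,0)\eta_0+\int_0^sJ^\pm(s,r)\dd N_r+\oP(\Delta)\;,
\]
and $\dd N_r$ may be replaced by $\sigma'G(\bar X^\pm_r)\dd W_r$. The displayed
formula remains true after a change of measure which gives $N$ a drift
$\cO(\Delta)$ and gives $F\dd W$ no drift.
\end{prop}

\begin{proof}
Proposition~\ref{prop:seg} applies, also with the extra drift, which is much
smaller than $h$. Let $I=\int_0^TD^2/\rho$. By~\eqref{eq:kernel}
and~\eqref{eq:D},
\[
\int_0^T\abs{D-Z}\dd s\le C\bigl(\eps\abs{D_0}+\sup\abs\eta+I\bigr)\;.
\]
Moreover $\abs{D-Z}/\rho\le Ch/\ell\le C/K$. Using also~\eqref{eq:eta}, we get
\begin{align*}
I&\le2\int_0^T\frac{Z^2}\rho\dd s+\frac CK\bigl(\eps\abs{D_0}+\sup\abs\eta+I\bigr)\;,\\
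\sup\abs\eta&\le C\bigl(\abs{\eta_0}+\sup\abs N+\sup\abs M+\eps h/\ell+I\bigr)\;.
\end{align*}
Now $\E\int Z^2/\rho\le C\sigma^2\abs{\log\ell_0}$ and
$\E\sup\abs M\le C\sigma\sqrt{\eps\abs{\log\ell_0}}$, and both are $o(w)$
by~\eqref{eq:rel}. Also $\eps h/\ell\le2\ell_0^{1/2}\Delta$. Hence
$\sup\abs\eta/\Delta$ is tight and $I=\oP(\Delta)$. Only $\eta_0$, $N$ and the
linear term survive in~\eqref{eq:eta}. Finally, $p\to g_x/f_x$ pointwise, and
therefore in $L^1$ because $\abs p\le C(T-s)^{-1/2}$. Gronwall's lemma gives the
formula. The replacement of $\dd N$ follows from It\^o's isometry.
\end{proof}

\subsection{The last segment}

We use the Tikhonov--Vasil'eva theorem~\cite{VBK}: if the fast orbit of the
initial point converges to an attracting point whose slow orbit $\bar X$ stays
attracting on $[0,T]$, then
$\abs{Y^{\det}_s-\bar Y_s}\le C\eps$ and
$\abs{x^{\det}_s-\bar x_s}\le C(\eps+\e^{-cs/\eps})$ on $[0,T]$, locally uniformly
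in the initial point.

Start a deterministic solution near a fixed point of $(x_*,x^+)\times\{Y_*\}$, and
run it slightly beyond time $T_+$. It is a segment with parameter $1$, and it hits
$\Sigma_1$ at a point with $z_1^{\det}=\Psi(Y_0^{\det})+\cO(\eps)$. Near this
point $\dot x^{\det}$ and $\ddot Y^{\det}$ are bounded, and
$\abs{\dot y^{\det}}\ge c$. So if $D$ and $\eta$ stay small, the sample path first
hits $\Sigma_1$ within $C\sup\abs\eta$ of the deterministic hitting time, and
\begin{equation}\label{eq:hit}
\abs{z_1-z_1^{\det}}\le C\sup\abs\eta\;,\qquad
\abs{x_1-x_1^{\det}}\le C\sup\bigl(\abs D+\abs\eta\bigr)\;.
\end{equation}
To first order, the shift of the hitting time is minus the $y$-component of $\eta$
divided by $g_1$. In the situation of Proposition~\ref{prop:lin} this gives
\begin{equation}\label{eq:last}
z_1=z_1^{\det}+q(0)\eta_0+\int_0^{T_+}q(s)\dd N_s+\oP(\Delta)\;.
\end{equation}

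\section{The passage through the fold}\label{sec:fold}

\subsection{Normal form}

We straighten the drift and the fast noise at the same time. Put
$\bar\sigma^2=\sigma^2+\eps\sigma'^2$.

\begin{prop}\label{prop:nf}
Near $p_*$ there are smooth functions $\xi(x,Y)$ and $u(Y)$ vanishing at $p_*$,
with $\xi_x>0$, and a time change $\dd t=m(X_s)\dd s$ with smooth $m>0$, such that
\begin{equation}\label{eq:nf}
\begin{aligned}
\eps\dd\xi_t&=(\hat f+e_t)\dd t+\sigma\sqrt\eps\dd B_t+\eps\sigma'\dd N^0_t\;,
&\qquad\hat f&=u(Y)+\xi^2+\eps\hat f_1\;,\\
\dd Y_t&=\hat g\dd t+\sigma'\dd N^1_t\;,&\hat g&=g/m\;.
\end{aligned}
\end{equation}
Here $\hat f_1$ is smooth and independent of $\sigma,\sigma'$,
$\abs{e_t}\le C\bar\sigma^2$, $B$ is a scalar Brownian motion, and $N^0,N^1$ are
martingales whose quadratic variations grow at a bounded rate. For $\eps=0$,
\begin{equation}\label{eq:lambda}
\lambda:=(\nabla u\,\hat g)(p_*)=\frac{2f_Yg}{f_{xx}\abs F^2}(p_*)>0\;.
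\end{equation}
\end{prop}

\begin{proof}
For $\eps=0$, the first two $x$-derivatives of $\int_{x_*}^xf/\abs F^2$ vanish at
$p_*$ and the third is positive. By~\cite[Theorem~7.5.13]{Hormander}, any such
smooth function has the form $\xi^3/3+u(Y)\xi+u_0(Y)$ with $\xi,u$ as stated.
Hence $f=\abs F^2\xi_x(u+\xi^2)$ for $\eps=0$. Take $m=\xi_x^2\abs F^2$, with $F$
now evaluated at the actual $\eps$. It\^o's formula and L\'evy's theorem
give~\eqref{eq:nf}, where $e_t$ collects the second-order terms. At $p_*$ we have
$f_Y=\abs F^2\xi_x\nabla u$ and $f_{xx}=2\abs F^2\xi_x^3$,
whence~\eqref{eq:lambda}.
\end{proof}

Fix a box $\cB=\{\abs\xi\le\delta,\ \abs{Y-Y_*}\le\delta^3\}$ disjoint from
$\Sigma_1$, so small that $\abs u\le\delta^2/8$ and
$\nabla u\,\hat g\ge3\lambda/4$ in $\cB$. As in~\cite{BGK}, its face
$\{\xi=\delta\}$ is called $\Sigma_5$. For small $\sigma'$, the process
$u_t=u(Y_t)$ satisfies
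\begin{equation}\label{eq:u}
u_t\ge u(Y_0)+\lambda t/2+\sigma'\int_0^t\nabla u\dd N^1
\end{equation}
while the path is in $\cB$. We set
\[
\eps_*=\lambda\eps\;,\qquad\beta=4\eps_*/\sigma^2\;,\qquad
n=\hat g(p_*)/\lambda\;,\qquad\Pi=\mathrm{Id}-n\nabla u(Y_*)\;.
\]
Thus $\Pi$ projects along $g(p_*)$ onto the tangent of the fold curve. For small
$u\le0$, let $\bar Y[u]$ be the slow coordinate of $\bar X^-$ at level $u$, and
put $\bar Y[u]=Y_*+un$ for $u\ge0$. This curve is $C^1$, with derivative $n$ at
$0$.

\subsection{Approach}

Let $-\Lambda_\infty=-2.338\dots$ be the largest zero of the Airy function. Define
$\psi(\vartheta)=\Ai(-\vartheta)/\Ai'(-\Lambda_\infty)$ for
$\vartheta\le\Lambda_\infty$, and $\psi=0$ otherwise. For
$\vartheta<\Lambda_\infty$, the function $\Xi=-\psi'/\psi$ satisfies
\begin{equation}\label{eq:airy}
\Xi'=\vartheta+\Xi^2\;,\qquad
\Xi'\psi^2=\vartheta\psi^2+\psi'^2=\int_{-\infty}^\vartheta\psi^2\;.
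\end{equation}
In particular $\Xi'>0$ and $\int\psi^2=1$. The next lemma is
classical~\cite{MR,SW}; we include a short proof.

\begin{lem}\label{lem:det}
For a large constant $K_0$ and $K_0\eps^{2/3}\le\ell\le c$, let $s(\ell)$ be the
time at which the deterministic solution starting in $P$ crosses $\{u=-\ell\}$ in
$\cB$.
\begin{itemize}
\item[(a)] On $[0,s(\ell)]$ this solution is a segment with parameter $\ell$. At
time $s(\ell)$,
$\abs{\xi+\sqrt\ell}\le C\eps/\ell$ and
$\abs{Y-\bar Y[-\ell]}\le C\eps\abs{\log\ell}$.
\item[(b)] As a function of $\vartheta=u/\eps_*^{2/3}$, the ratio
$\xi/\eps_*^{1/3}$ converges to $\Xi$, locally uniformly on
$(-\infty,\Lambda_\infty)$. The solution reaches $\Sigma_5$ at
$Y_5^*=\bar Y[\eps_*^{2/3}\Lambda_\infty]+o(\eps^{2/3})$.
\end{itemize}
\end{lem}

\begin{proof}
The Tikhonov--Vasil'eva theorem applies up to a fixed negative level of $u$. From
there on, put $r=\sqrt{-u}$ and $d=\xi+r$. Then
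$\eps\dot d=-d(2r-d)+\cO(\eps/r)$ and $r$ decreases. So the inequality
$\abs d\le C\eps/r^2$ is preserved as long as $r^2\ge K_0\eps^{2/3}$, and it
implies $-f_x\asymp r\asymp\rho$. The bound on $Y$ follows from Gronwall's lemma
applied to $\mathrm dY/\mathrm du=\hat g/(\nabla u\,\hat g)$.

In the scaling of (b), every limit of the orbit solves the Riccati equation
in~\eqref{eq:airy}, and is $-\sqrt{-\vartheta}+\cO(1/\abs\vartheta)$ at $-\infty$.
The difference of two such solutions grows in backward time, so $\Xi$ is the only
one. In this region $\mathrm dY/\mathrm du\to n$. Once $\xi/\eps^{1/3}$ is large,
we have $u>0$ and $\hat f\ge\xi^2/2$, so the remaining variation of $Y$ is at most
$C\eps/\xi$.
\end{proof}

We start the clock $t$ at the time $s(\ell)$, and let $\cF_0$ be the past up to
that time. For the rest of this section, $D$ and $\eta$ are the deviations at time
$s(\ell)$. The path \emph{enters with error $h$} if $\abs\eta\le h$ and
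$\abs D\le h/\sqrt\ell$. We write $\tau$ for the subsequent exit time from $\cB$,
and $Y_5=Y_\tau$. After $\tau$, we continue $B$ as a Brownian motion.

\subsection{Neighbourhood -- Small deviations}\label{ssec:small}

\begin{prop}\label{prop:small}
Fix $K_1$, and let $K_0\eps^{2/3}\le\ell\le K_1\eps^{2/3}$. Assume the path enters
with error $h\le c\eps^{2/3}$. Outside an event of conditional probability at most
$\cE(h,\ell)$, it leaves $\cB$ through $\Sigma_5$ at a time $\tau\le C\eps^{2/3}$,
and $\abs{Y_5-Y_5^*}\le Ch$. The constants depend on $K_1$.
\end{prop}

\begin{proof}
We may assume $\sigma'+\sigma\eps^{1/6}\le h$. Put $\omega=\abs\xi+\eps^{1/3}$. By
Lemma~\ref{lem:det} and its proof, $\hat f\asymp\omega^2$ along the deterministic
orbit from the level $u=-2\ell$ on. This part of the orbit is therefore a graph
$Y^{\det}(\xi)$, $\xi_-\le\xi\le\delta$. It solves
$\mathrm dY/\mathrm d\xi=\cV:=\eps\hat g/\hat f$. Within a distance $c\eps^{2/3}$
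of the graph,
\[
\abs{\partial_\xi^i\partial_Y^j\cV}\le C\eps\,\omega^{-2-i-2j}\qquad(i+j\le2)\;.
\]
Let $\Omega$ be the tube $\{\abs{Y-Y^{\det}(\xi)}\le c_1\eps^{2/3}\}$ over
$[\xi_-,\delta]$, and let $E(\xi,Y)$ be the value at $\delta$ of the solution
through $(\xi,Y)$. We have $\int\eps\omega^{-4}\dd\xi\le C$ and
$\int\eps\omega^{-6}\dd\xi\le C\eps^{-2/3}$. For small $c_1$, Gronwall's lemma
thus shows that $E$ is defined on $\Omega$ and that
\[
\abs{E-Y_5^*}\asymp\abs{Y-Y^{\det}(\xi)}\;,\qquad
\abs{E_Y}\le C\;,\qquad\abs{E_{YY}}\le C\eps^{-2/3}\;.
\]
The identity $E_\xi=-E_Y\cV$ then gives
\[
\abs{E_\xi}\le C\eps\omega^{-2}\le C\eps^{1/3}\;,\qquad
\abs{E_{\xi Y}}\le C\eps^{-1/3}\;,\qquad\abs{E_{\xi\xi}}\le C\;.
\]
As $E$ is constant along deterministic orbits, It\^o's formula reads
\begin{equation}\label{eq:ItoE}
\dd E=\frac\sigma{\sqrt\eps}E_\xi\dd B+\sigma'(E_\xi\dd N^0+E_Y\dd N^1)
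+\cO\bigl(\sigma^2\eps^{-1}+\sigma'^2\eps^{-2/3}\bigr)\dd t\;.
\end{equation}

The path starts in $\Omega$, with $\abs{E-Y_5^*}\le Ch$. Stop it when it leaves
$\Omega$, or at $t_1=C_1\eps^{2/3}$. The drift in~\eqref{eq:ItoE} contributes
$\cO(\sigma^2\eps^{-1/3}+\sigma'^2)=\cO(h)$. The martingales in~\eqref{eq:ItoE}
and~\eqref{eq:u} have quadratic variation $\cO(\sigma^2\eps^{1/3}+\sigma'^2)$, so
they stay below $h$ outside an event of probability $\cE(h,\ell)$. Then
$\abs{Y_t-Y^{\det}(\xi_t)}\le Ch$, which excludes an exit through the side of
$\Omega$. An exit at $\xi_-$ would require $u_t\le-2\ell+Ch$,
contradicting~\eqref{eq:u}. Finally $u\le C\eps^{2/3}$ in $\Omega$,
so~\eqref{eq:u} forces an exit before $t_1$ if $C_1$ is large. This exit is
through $\Sigma_5$, where $E=Y$.
\end{proof}

\begin{prop}\label{prop:gauss}
In the limit~\eqref{eq:seq}, assume $\Delta\ll\eps^{2/3}$ and put
$\vartheta_t=(\lambda t-\ell)/\eps_*^{2/3}$. Then
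\[
Y_5=Y_5^*+\Pi\eta
-n\,\frac{\sigma\eps_*^{1/3}}{\sqrt\eps}\int_0^\infty\psi(\vartheta_t)^2\dd B_t
+\oP(\Delta)\;.
\]
This remains true after a change of measure which gives $B$ a drift
$\cO(\Delta/(\sigma\sqrt\eps))$ and gives $N^0,N^1$ no drift.
\end{prop}

\begin{proof}
Here $\sigma\ll\sqrt\eps$, $L=1$ and $\ell\sim K^2\eps^{2/3}$. Along the
deterministic orbit, $\cV_Y=-\eps_*\hat f^{-2}\,n\nabla u(Y_*)$ up to a term whose
integral tends to zero, and $n\nabla u(Y_*)$ is a projection. With
$\vartheta=u(Y^{\det}(\xi))/\eps_*^{2/3}$, Lemma~\ref{lem:det}
and~\eqref{eq:airy} give
\[
\int_\xi^\delta\frac{\eps_*}{\hat f^2}\dd\xi\longrightarrow
\int_\vartheta^{\Lambda_\infty}\frac1{\Xi'}=-\log\int_{-\infty}^\vartheta\psi^2\;.
\]
Solving the variational equation and using $E_\xi=-E_Y\cV$, we obtain
\begin{equation}\label{eq:Exi}
E_Y=\Pi+\Bigl(\int_{-\infty}^\vartheta\psi^2\Bigr)n\nabla u(Y_*)+o(1)\;,\qquad
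E_\xi=-\eps_*^{1/3}\bigl(\psi(\vartheta)^2n+o(1)\bigr)\;,
\end{equation}
uniformly along the orbit.

Apply the previous proof with an error $h'$ such that
$\Delta\ll h'\ll\eps^{2/3}$. A drift of $B$ only adds $\cO(\Delta)$ to $E$, so it
does no harm. We get $\abs{Y_t-Y^{\det}(\xi_t)}=\oP(\eps^{2/3})$.
Hence~\eqref{eq:Exi} holds along the sample path, with
$\vartheta=u_t/\eps_*^{2/3}$. This ratio is $\vartheta_t+\oP(1)$ as long as it is
bounded away from $\Lambda_\infty$, because then $\xi_t=\cO(\eps^{1/3})$.
By~\eqref{eq:u}, the time spent within $\theta$ of $\Lambda_\infty$ is
$(\cO(\theta)+\oP(1))\eps^{2/3}$. So the first term in~\eqref{eq:ItoE} produces
the stated integral, while the others contribute $\oP(\Delta)$.

It remains to expand $E$ at the entry point. The deviation of $\xi$ is at most
$Ch/\sqrt\ell\le C\Delta\eps^{-1/3}$ with $C$ independent of $K$, and
$\eta/\Delta$ is tight. The second-order terms are
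$\OP(\Delta^2\eps^{-2/3})$. Since $\vartheta_0\to-\infty$ as $K\to\infty$,
\eqref{eq:Exi} gives $E(\xi_0,Y_0)=Y_5^*+\Pi\eta+\oP(\Delta)$.
\end{proof}

\subsection{Escape}

The next estimate allows the path to cross the repelling sheet any number of
times.

\begin{prop}\label{prop:escape}
Let $K_0\eps^{2/3}\le\ell\le c$, and assume the path enters with error $C\ell$.
Outside an event of conditional probability at most $\cE(\ell,\ell)$, it leaves
$\cB$ through $\Sigma_5$ at a time $\tau\le C\ell$, and
$\abs{Y_t-Y_*}\le C\ell$ for $t\le\tau$.
\end{prop}

\begin{proof}
We may assume $\sigma'\le c\ell$ and $\bar\sigma^2\le c\ell^{3/2}$. Let
$t_1=C_1\ell$ with $C_1$ large. Outside an event of probability
$C\e^{-c\ell/\sigma'^2}$, we have $\abs{Y_t-Y_*}\le C\ell$ for
$t\le t_1\wedge\tau$, and~\eqref{eq:u} gives $u_t\ge2\ell$ for
$t_1/2\le t\le t_1\wedge\tau$.

While $u_t\ge2\ell$, we have $\hat f+e_t\ge\ell+\xi^2$. The process
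$\arctan(\xi_t/\sqrt\ell)$ then has drift at least $\sqrt\ell/(2\eps)$, and its
quadratic variation grows at rate at most $C\bar\sigma^2/(\eps\ell)$. Its range
has length $\pi$. So the probability that the path stays in $\cB$ under these
conditions for a time
\begin{equation}\label{eq:tprime}
t'=4\pi\eps/\sqrt\ell\le t_1/2
\end{equation}
is at most $2\e^{-c\ell^{3/2}/\bar\sigma^2}$.

To exclude an exit at $\xi=-\delta$, use
$\phi(\xi)=\exp\{-c(\xi+\delta/2)/\bar\sigma^2\}$. For $\xi\le-\delta/2$ we have
$\hat f+e_t\ge\delta^2/16$, so $\phi(\xi_t)$ has negative drift if $c$ is small.
Elsewhere $\phi\le1$, and the drift is at most $C/(\eps\bar\sigma^2)$. By optional
stopping, such an exit occurs before $t_1$ with probability at most
\[
\Bigl(1+\frac C{\eps\bar\sigma^2}\Bigr)\frac1{\phi(-\delta)}
\le C\Bigl(1+\frac{\sigma^2}\eps\Bigr)\e^{-c/\bar\sigma^2}\;.
\]
If $\sigma^2\ge\eps\sigma'^2$, the last two error terms are bounded by the second
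term of $\cE(\ell,\ell)$. Otherwise they are bounded by the first.
\end{proof}

\subsection{The law of the jump point}\label{ssec:jump}

We now take $\Delta=\sigma'+w$ in~\eqref{eq:seq}. After passing to a subsequence,
one of three cases occurs:
\[
\text{(I)}\ \ \Delta\ll\eps^{2/3}\;,\qquad
\text{(II)}\ \ \Delta\ge c\ell_0\;,\qquad
\text{(III)}\ \ c\eps^{2/3}\le\Delta\ll\ell_0\;.
\]
In Case (III) we have $L\to\infty$. Let $\Lambda_\beta$ be the ground-state energy
of the stochastic Airy operator, see Appendix~\ref{app}, and put
$U=\eps_*^{2/3}\Lambda_\beta$. We centre at
\[
\begin{aligned}
u_\circ&=\eps_*^{2/3}\Lambda_\infty\;,&Y_\circ&=Y_5^*&&\text{in Cases (I) and (II)},\\
u_\circ&=-\Bigl(\frac38\sigma^2\log\frac1{\pi\beta}\Bigr)^{2/3}\;,\quad
&Y_\circ&=\bar Y[u_\circ]\quad&&\text{in Case (III)}.
\end{aligned}
\]
By Lemma~\ref{lem:TW}, $U/\ell_0$ and $(U-u_\circ)/\Delta$ are tight. We may thus
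assume that $\beta$ converges in $[0,\infty]$, and that $(U-u_\circ)/\Delta$
converges in law to some $\cU$.

We first show that the feedback of $\xi$ on $Y$ can be neglected. In Case (II),
let $\tilde Y_t=Y_0+\lambda tn$ and $\tau'=\tau$. In Case (III), let $\tilde Y$
solve the slow equation
\[
\mathrm d\tilde Y/\mathrm dt=\bar g(\tilde Y)\;,\qquad\tilde Y_0=Y_0\;,\qquad
\bar g(Y)=\hat g\bigl(-\sqrt{-u(Y)},Y\bigr)\big|_{\eps=0}\;,
\]
and let $\tau'$ be the minimum of $\tau$ and the time at which
$u(\tilde Y)=-\ell_0/3$. In both cases $\tilde u(t)=u(\tilde Y_t)$ is
$\cF_0$-measurable, and $\tilde u'=\lambda+o(1)$ for the times of order $\ell$
under consideration.

\begin{lem}\label{lem:avg}
In Cases (II) and (III), $\sup_{t\le\tau'}\abs{Y_t-\tilde Y_t}=\oP(\Delta)$.
\end{lem}

\begin{proof}
We work on the event of Proposition~\ref{prop:escape}, and constants may depend on
$K$. In Case (II) we have $\ell\asymp\Delta$. Integrating~\eqref{eq:nf} gives
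\[
\int_0^\tau\xi^2\dd t=\OP\bigl(\eps+\ell^2+\sigma^2\ell+\sqrt{\eps\ell}\,\bigr)
=\oP(\ell)\;.
\]
Hence $\int_0^\tau\abs\xi\dd t=\oP(\ell)$. The claim follows, because
$\hat g=\lambda n+\cO(\abs\xi+\ell)$ and
$\sigma'\sup\abs{N^1}=\OP(\sigma'\sqrt\ell)$.

In Case (III) we have $\sigma'\le\ell_0$, $\sigma^2L\asymp\ell_0^{3/2}$ and
$w\asymp\sigma^2\ell_0^{-1/2}$. Also $\eps=\sigma^2\e^{1-L}$, so that
$L\sigma\sqrt\eps\ll\sigma^2$. Stop the process in addition when
$u_t=-\ell_0/4$. Then $r=\sqrt{-u}\asymp\ell_0^{1/2}$, and the total time is
$\cO(\ell_0)$. Suppose a function $\Upsilon$ satisfies
$\abs{\partial_\xi^i\partial_Y^j\Upsilon}\le A\ell_0^{-i/2-j}$ for $i+j\le2$.
It\^o's formula for $\eps\Upsilon$ shows that, uniformly in $t$,
\begin{equation}\label{eq:test}
\int_0^t\Bigl[(\hat f+e)\Upsilon_\xi+\frac{\sigma^2}2\Upsilon_{\xi\xi}\Bigr]\dd t
=\OP(A\sigma\sqrt\eps\,)\;.
\end{equation}
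Indeed, the integral against $B$ and the cross variations with $B$ have at most
this size, and all other terms are $\OP(A\eps)$.

We first apply this to control $d=\xi+r$. Put
$b=20\sigma^2\ell_0^{-3/2}\asymp1/L$ and
\[
\Upsilon=r\chi(\xi/r)\;,\qquad\chi(0)=0\;,\qquad
\chi'(\zeta)=\frac{1-\zeta^2}{(\zeta-1)^2+b}\;.
\]
Since $\abs{\chi^{(i)}(\zeta)}\le CL(1+\abs\zeta)^{1-i}$ for $i\le2$, we can take
$A=CL$. With $\zeta=\xi/r$ and $\kappa=\sigma^2/(2r^3)\in[cb,b/5]$, the integrand
in~\eqref{eq:test} equals
\[
r^2\bigl[(\zeta^2-1)\chi'+\kappa\chi''\bigr]+\cO(\sigma^2\abs{\chi'})\;.
\]
For $\abs{\zeta-1}\ge1/2$, both $\chi'$ and $\chi''$ are bounded, and this is at
most $-d^2/2+C\sigma^2/r$. For $\varphi=(\zeta-1)^2\le1/4$, the square bracket is
at most
\[
-\frac{2\varphi}{\varphi+b}-\frac\kappa{\varphi+b}
+\frac{5\kappa\varphi}{(\varphi+b)^2}
\le-\frac{\varphi+\kappa}{\varphi+b}\le-c\;,
\]
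while $\sigma^2\abs{\chi'}\le Cr^3$ and $d^2\le Cr^2$. So the integrand is
everywhere at most $-cd^2+C\sigma^2/r$, and
\begin{equation}\label{eq:d2}
\int d^2\dd t\le C\sigma^2\ell_0^{1/2}+\OP(L\sigma\sqrt\eps\,)=\oP(\sigma^2)\;.
\end{equation}

Next let $k(Y)=\hat g_\xi(-r,Y)/(2r)$. As $u+\xi^2=d^2-2rd$, Taylor's formula
gives
\[
\hat g-\bar g=-(\hat f+e)\,k+\cO\bigl((d^2+\sigma^2)/r\bigr)\;.
\]
Apply~\eqref{eq:test} to $\Upsilon=\xi k(Y)$, with $A=C\ell_0^{-1/2}$, and
use~\eqref{eq:d2}. We obtain $\int_0^t(\hat g-\bar g)\dd t=\oP(w)$ uniformly in
$t$. The Lipschitz constant of $\bar g$ is $\cO(\ell_0^{-1/2})$, so Gronwall's
lemma proves the claim for the stopped process. Since $\Delta\ll\ell_0$, the
additional stopping precedes $\tau'$ only with vanishing probability.
\end{proof}

\begin{prop}\label{prop:jump}
In all three cases,
\[
Y_5=Y_\circ+\Pi\eta+\Delta\,\cU'n+\oP(\Delta)\;,
\]
where the conditional law of $\cU'$ given $\cF_0$ converges in probability to the
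law of $\cU$.
\end{prop}

\begin{proof}
In Case (I), the coefficient of $n$ in Proposition~\ref{prop:gauss} is Gaussian
and independent of $\cF_0$. Its variance is
$\sigma^2\eps_*^{1/3}\int_{\vartheta_0}^\infty\psi^4$, and the claim follows from
Lemma~\ref{lem:TW}(a).

In the other cases put $\cU'=(\tilde u(\tau')-u_\circ)/\Delta$. Fix
$\alpha\in\mathbb R$, let $u_\alpha=u_\circ+\alpha\Delta$, and define $t_\alpha$
by $\tilde u(t_\alpha)=u_\alpha$. For large $K$ we have $t_\alpha\asymp\ell$. In
Case (III), $u_\alpha\sim-(3/8)^{2/3}\ell_0<-\ell_0/3$. Thus
$\{\cU'\le\alpha\}=\{\tau\le t_\alpha\}$ in both cases.

Fix a small $\theta>0$, and introduce two affine functions anchored at
$t_\alpha$:
\[
V^\pm(t)=u_\alpha\pm\theta\Delta-(1\mp\theta)\lambda(t_\alpha-t)\;.
\]
By Lemma~\ref{lem:avg}, the process $\tilde\xi=\xi-\sigma'N^0$ solves
$\eps\dd\tilde\xi=(V_t+\tilde\xi^2)\dd t+\sigma\sqrt\eps\dd B$ with
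$V_t=\tilde u(t)+\oP(\Delta)$. So with probability tending to one,
\[
V^-(t)+\theta\Delta/2\le V_t\le V^+(t)-\theta\Delta/2
\qquad\text{for }t\le\tau\wedge t_\alpha\;.
\]
Let $R^\pm$ solve the same equation with $V^\pm$ in place of $V$ and
$R^\pm_0=-\infty$. The noise cancels in the differences $\tilde\xi-R^\pm$. In
particular $R^-\le\tilde\xi$ up to $\tau\wedge t_\alpha$, so an explosion of $R^-$
before $t_\alpha$ implies $\tau\le t_\alpha$.

For the opposite bound, note that $\Theta=\tilde\xi-R^+$ satisfies
\[
\eps\dot\Theta\le-\theta\Delta/2+2\tilde\xi\Theta-\Theta^2\;.
\]
Proposition~\ref{prop:seg}, applied to the segment ending at $s(\ell/2)$, shows
that $\tilde\xi\le0$ for $t\le c\ell$, with probability tending to one. As long as
$\tilde\xi\le0$, the function $\Theta$ comes down from $+\infty$ to $0$ within a
time $C\eps(\theta\Delta)^{-1/2}\le C\theta^{-1/2}\eps^{2/3}$. For large $K$ this
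is less than $c\ell$. Afterwards $\Theta$ stays nonpositive. Hence, if
$\tau\le t_\alpha$, then $R^+$ has exploded or exceeds $\delta/2$ at time $\tau$.
On the timescale $\eps$, the process $R^+$ has drift $(R^+)^2+o(1)$ and noise
$\sigma\to0$. It therefore explodes within a further time $C\eps\ll\Delta$, with
probability tending to one.

Now apply Lemma~\ref{lem:TW}(c) conditionally on $\cF_0$. The interval length
there is $S\asymp\ell\eps^{-2/3}\ge K^2\ell_0\eps^{-2/3}$. Since $U/\ell_0$ is
tight and $\eps^{2/3}S^{-2}\le C\Delta K^{-4}$, part (d) of the lemma removes the
truncation as $K\to\infty$. Writing $U_\theta$ for $U$ with $\lambda$ replaced by
$(1+\theta)\lambda$, we arrive at
\[
\P\{U_\theta\le u_\alpha-2\theta\Delta\}-\oP(1)
\le\P\{\cU'\le\alpha\mid\cF_0\}
\le\P\{U_{-\theta}\le u_\alpha+2\theta\Delta\}+\oP(1)\;.
\]
The limit laws of $(U_{\pm\theta}-u_\circ)/\Delta$ tend to the law of $\cU$ as
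$\theta\to0$. If $\lim\beta>0$, this follows from Lemma~\ref{lem:TW}(a), because
$\eps^{2/3}\le C\Delta$. If $\beta\to0$, it follows from Lemma~\ref{lem:TW}(b),
because changing $\lambda$ moves the centring by $\cO(\theta w)$ only. This proves
the convergence of $\cU'$, and shows that $\tau'=\tau$ with probability tending to
one.

Finally, $Y_0=\bar Y[-\ell]+\eta+o(\Delta)$ by Lemma~\ref{lem:det}. So
$\tilde Y_t-\eta$ lies within $\oP(\Delta)$ of the curve $\bar Y[\cdot]$. In Case
(II) this holds because $\ell\asymp\Delta$, and in Case (III) by Gronwall's lemma.
As the tangent of the curve tends to $n$, we get
$\tilde Y_t=\bar Y[\tilde u(t)]+\Pi\eta+\oP(\Delta)$. Take $t=\tau$, and use
Lemma~\ref{lem:avg} and $\bar Y[u_\circ]=Y_\circ+o(\Delta)$.
\end{proof}

\section{From local estimates to the return map}\label{sec:main}

We assume (A0)--(A4) in this section. The noise on the slow variables spreads
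$z_1$ by an amount of order $\sigma'$ in all regimes. Table~\ref{tab} shows what
the noise on the fast variable adds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|}
\hline
Regime&Distance from $z_1^*$&Spreading&Law\\
\hline\hline
$\sigma\ll\sqrt\eps$&$\sigma\eps^{1/6}$&$\sigma\eps^{1/6}$&Gaussian\\
\hline
$\sigma\asymp\sqrt\eps$&$\eps^{2/3}$&$\eps^{2/3}$&Tracy--Widom$_\beta$\\
\hline
$\sqrt\eps\ll\sigma\ll\abs{\log\eps}^{-1/2}$&$(\sigma^2L)^{2/3}$&$\sigma^{4/3}L^{-1/3}$&Gumbel\\
\hline
\end{tabular}
\caption{Contribution of the fold to the return point, under (A5).}
\label{tab}
\end{table}

\subsection{The upper bound}

\begin{thm}[Global return map, upper bound]\label{thm:upper}
There exist $c,C>0$ such that for all $0<\eps,h\le c$ and all
$0<\sigma,\sigma'\le1$,
\begin{align}
\P\bigl\{\abs{z_1-z_1^*}>h\bigr\}&\le C\,\Phi(ch)\;,\label{eq:upperz}\\
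\P\bigl\{\abs{x_1-x_1^*}>h\bigr\}
&\le C\e^{-ch^2/\sigma'^2}+\frac C\eps\,\e^{-ch^2/\sigma^2}\;,\label{eq:upperx}
\end{align}
where $\Phi$ is given by~\eqref{eq:Phi}.
\end{thm}

\begin{proof}
We adapt the neighbourhood of the fold to $h$ by setting
$\ell=K_0\eps^{2/3}+h/c_0$.
\begin{itemize}
\item \emph{Step 1: From $P$ to $\cB$.} By Lemma~\ref{lem:det} and
Proposition~\ref{prop:seg}, the path enters with error $Ch$ outside an event of
probability $\cE(h,\ell)$. It stays close to the singular orbit, and so does not
meet $\Sigma_1$.

\item \emph{Step 2: Crossing $\cB$.} If $h\le c\eps^{2/3}$, apply
Proposition~\ref{prop:small}. Otherwise $\ell\asymp h$, and we apply
Proposition~\ref{prop:escape}. In both cases the path reaches $\Sigma_5$ with
$\abs{Y_5-Y_5^*}\le Ch$, outside an event of probability $\cE(h,\ell)$.

\item \emph{Step 3: From $\Sigma_5$ to $\Sigma_1$.} Restart the path and the
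deterministic solution on $\Sigma_5$. Proposition~\ref{prop:seg}, with $h$ and
$\ell$ multiplied by a constant, and~\eqref{eq:hit} give
$\abs{z_1-z_1^*}\le Ch$ outside an event of probability $\cE(h,\ell)$.
\end{itemize}
Put
\begin{equation}\label{eq:A}
A(h)=\frac{h^2}{\sigma^2(\eps^{1/3}+h^{1/2})}\asymp\frac{h^2}{\sigma^2\sqrt\ell}\;.
\end{equation}
Then $\ell^{3/2}/\eps\le C(1+A(h)\sigma^2/\eps)$, and the factor $A(h)$ can be
absorbed into the exponential. Thus $1\wedge\cE(h,\ell)\le C\Phi(ch)$,
and~\eqref{eq:upperz} follows on rescaling $h$. For~\eqref{eq:upperx}, use
Proposition~\ref{prop:seg} with $\ell=1$ in Step~3. The error probability
$\cE(h,1)$ has the required form and dominates those of Steps~1 and~2.
\end{proof}

\subsection{The law of the return point}

Let $\Gamma(u)=\Psi(\bar Y[u])$ for small $\abs u$, extended in any measurable way.
For $u\le0$, this is the return point of the singular orbit that jumps at level
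$u$. The function $\Gamma$ is $C^1$ near $0$, and $\gamma=\Gamma'(0)=q(0)n$ is
nonzero exactly when (A5) holds. Define $v>0$ by
\[
v^2=\int_0^{T_-}\bigl\lvert q(0)\Pi J^-(T_-,s)G(\bar X^-_s)\bigr\rvert^2\dd s
+\int_0^{T_+}\bigl\lvert q(s)G(\bar X^+_s)\bigr\rvert^2\dd s\;.
\]

\begin{thm}[Law of the return point]\label{thm:law}
Let $\eps$, $\sigma'$ and $\sigma^2\abs{\log\eps}$ tend to zero in any way. With
$\eps_*=\lambda\eps$ and $\beta=4\eps_*/\sigma^2$, let
\[
\hat z=z_1^*+\sigma'v\,\cN+\Gamma(\eps_*^{2/3}\Lambda_\beta)
-\Gamma(\eps_*^{2/3}\Lambda_\infty)\;,
\]
where $\cN$ is standard normal and $-\Lambda_\beta$ is an independent
Tracy--Widom$_\beta$ variable. Then the L\'evy--Prokhorov distance between the
laws of $z_1/(\sigma'+w)$ and $\hat z/(\sigma'+w)$ tends to zero.
\end{thm}

\begin{proof}
It is enough to consider subsequences as in Section~\ref{ssec:jump}, along which
$\sigma'/\Delta$ has a limit $\mu_0$. By Proposition~\ref{prop:lin}, the deviation
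on entering $\cB$ is
\[
\eta=\sigma'\int_0^{s(\ell)}J^-(T_-,s)G(\bar X^-_s)\dd W_s+\oP(\Delta)\;.
\]
After $\Sigma_5$, compare the path with the deterministic solution starting at the
point of $\Sigma_5$ above $Y_\circ$, and call its return point $z_\circ$.
Proposition~\ref{prop:jump} and~\eqref{eq:last} yield
\[
z_1=z_\circ+q(0)\Pi\eta+\gamma\Delta\,\cU'
+\sigma'\int_0^{T_+}q(s)G(\bar X^+_s)\dd W'_s+\oP(\Delta)\;,
\]
where $W'$ is the Brownian motion restarted on $\Sigma_5$. By successive
conditioning, the three random terms are asymptotically independent. Since $z_1$
does not depend on $K$, the ratio $(z_1-z_\circ)/\Delta$ converges in law to
$\mu_0v\cN+\gamma\,\cU$.

We have
$z_\circ=z_1^*+\Gamma(u_\circ)-\Gamma(\eps_*^{2/3}\Lambda_\infty)+o(\Delta)$.
This is trivial in Cases (I) and (II). In Case (III) it follows from
$z_\circ=\Gamma(u_\circ)+\cO(\eps)$ and
$z_1^*=\Gamma(\eps_*^{2/3}\Lambda_\infty)+o(\eps^{2/3})$. Finally,
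$\Gamma(U)-\Gamma(u_\circ)=\gamma(U-u_\circ)+\oP(\Delta)$. So
$(\hat z-z_\circ)/\Delta$ has the same limit.
\end{proof}

For example, if $\sigma\ll\sqrt\eps$ and (A5) holds, then $z_1-z_1^*$ is
asymptotically centred Gaussian with variance
\begin{equation}\label{eq:var}
v^2\sigma'^2+\gamma^2\sigma^2(\lambda\eps)^{1/3}\int\psi^4\;,
\end{equation}
however slowly $\sigma'$ tends to zero.

\subsection{The lower bound}

\begin{thm}[Global return map, lower bound]\label{thm:lower}
Assume (A5) as well. There exist $c,C>0$ such that whenever $\eps$, $\sigma'$,
$\sigma^2\abs{\log\eps}$ and $h$ lie in $(0,c]$,
\[
\P\bigl\{\abs{z_1-z_1^*}>h\bigr\}\ge c\,\Phi(Ch)\;.
\]
\end{thm}

\begin{proof}
Denote the probability by $\mathfrak p(h)$. If the theorem fails, then for each
$j$ there are parameters for which the four quantities are at most $1/j$ and
$\mathfrak p(h)<\Phi(jh)/j$. We pass to subsequences freely.
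\begin{itemize}
\item \emph{Step 1: Reduction to rare events.} Let $h_*=\sigma'+wL$. If
$\sigma'+w\ge ch_*$, then the limit $\mu_0v\cN+\gamma\,\cU$ found above is not
constant. Indeed, either $\mu_0>0$, or $\cU$ is a nondegenerate Gaussian,
Tracy--Widom or Gumbel variable. If $\sigma'+w\ll h_*$, we are in Case (III), and
$\abs{z_1-z_1^*}\asymp\ell_0\asymp h_*$ with probability tending to one. As
$\mathfrak p(h)\to0$, both cases force $h\ge ch_*$.

Choose $\Delta$ with $h\ll\Delta\le\sqrt j\,h$, such that $\Delta/\eps^{2/3}$
tends to $0$ or to $\infty$. Then~\eqref{eq:seq} holds and $\Delta\gg h_*$. The
function~\eqref{eq:A} satisfies $A(wL)\ge L/2$ and $A(th)\ge t^{3/2}A(h)$ for
$t\ge1$. Hence $A(\Delta)\gg L$ and
\[
\Phi(jh)\le\e^{-j\Delta^2/\sigma'^2}+\e^{L-j^{3/4}A(\Delta)}\;.
\]
We therefore have a contradiction once we show that
\begin{equation}\label{eq:goal}
\mathfrak p(c\Delta)\ge\tfrac14\e^{-C\Delta^2/\sigma'^2}\qquad\text{and}\qquad
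\mathfrak p(c\Delta)\ge\tfrac14\e^{-CA(\Delta)}\;.
\end{equation}
By Lemma~\ref{lem:mart}(b), it suffices to give $W$ a drift, of cost
$C\Delta^2/\sigma'^2$ or $CA(\Delta)$ respectively, under which
$\abs{z_1-z_1^*}>c\Delta$ has probability at least $1/2$. By (A4), the drifts of
$F\dd W$ and $G\dd W$ can be prescribed independently near the singular orbit. We
switch them off if the path leaves that neighbourhood. In each construction below,
$K$ is finally fixed at a sufficiently large value.

\item \emph{Step 2: Pushing the slow variables.} Steps 1 and 2 of the proof of
Theorem~\ref{thm:upper} give $Y_5-Y_5^*=\oP(\Delta)$. On the last segment, give
$N$ the drift $\Delta\,q(s)^{\mathrm T}$. The cost is at most
$C\Delta^2/\sigma'^2$, and~\eqref{eq:last} gives
$z_1-z_1^*=\Delta\int_0^{T_+}\abs q^2\dd s+\oP(\Delta)$. This proves the first
inequality in~\eqref{eq:goal}.

\item \emph{Step 3: Shifting the fold, if $\Delta\ll\eps^{2/3}$.} Give $B$ the
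drift $\Delta/(\sigma\sqrt\eps)$ until $\vartheta_t=\Lambda_\infty$. This lasts a
time $\cO(\eps^{2/3})$ and costs at most
$C\Delta^2/(\sigma^2\eps^{1/3})\le CA(\Delta)$. Since $\int\psi^2=1$,
Proposition~\ref{prop:gauss} gives
\begin{equation}\label{eq:shift}
Y_5=Y_5^*-\Delta n+\oP(\Delta)\;.
\end{equation}

\item \emph{Step 4: Forcing an early jump, if $\Delta\gg\eps^{2/3}$.} Now
$\Delta\gg\ell_0+\sigma'$, and we enter $\cB$ at the level $\ell=\Delta$.
Corollary~\ref{cor:K}, used with the scale $\sigma'+w$ and
$K^2=\Delta/(\ell_0+\sigma'+w)\to\infty$, shows that the entry error is
$\oP(\ell)$. Give $B$ the drift $4\ell/(\sigma\sqrt\eps)$ during the time $t'$
of~\eqref{eq:tprime}. The cost is at most $C\ell^{3/2}/\sigma^2\le CA(\Delta)$.
The effect is to replace $u_t$ by $u_t+4\ell\ge2\ell$ in $\hat f$. By the proof of
Proposition~\ref{prop:escape}, the path then reaches $\Sigma_5$ before
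$t'\ll\ell$, with probability tending to one. So~\eqref{eq:shift} holds again.
\end{itemize}
By~\eqref{eq:last}, the relation~\eqref{eq:shift} implies
$z_1-z_1^*=-\gamma\Delta+\oP(\Delta)$. As $\gamma\ne0$, the second inequality
in~\eqref{eq:goal} follows.
\end{proof}

\subsection{Consequences}\label{ssec:cons}

We first return to~\eqref{eq:old}. Using~\eqref{eq:upperz} at the distance
$h_1\wedge\eps^{2/3}$, together with~\eqref{eq:upperx}, we recover~\eqref{eq:old}
with $\sigma^2\eps^{1/3}$ in place of $\sigma^2\eps\abs{\log\eps}$, and with no
relation between $h$ and $h_1$. In particular~\eqref{eq:old} is correct as stated
if $\sigma'\ge\sigma\eps^{1/6}$. In general the change is necessary. Take
\[
\sigma=\eps\;,\qquad\sigma'=\eps^2\;,\qquad h=\eps^{3/4}\;,\qquad h_1=\eps^{4/3}\;.
\]
The right-hand side of~\eqref{eq:old} tends to $0$. Under (A5) the left-hand side
tends to $1$, since by~\eqref{eq:var} the spreading has order $\eps^{7/6}$. The
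discrepancy can be traced to Step~2 of the proof in~\cite{BGK}. There the
sensitivity of the jump point to the fast variable is taken to be
$\cO(\eps^{2/3})$, whereas~\eqref{eq:Exi} shows that it has order $\eps^{1/3}$.

Next, suppose that $\sigma^2\abs{\log\eps}$ equals a small positive constant. Then
$\Phi(Ch)=1$ for some fixed $h>0$ and all small $\eps$. By
Theorem~\ref{thm:lower}, $z_1-z_1^*$ does not tend to zero in probability. The
range of Theorem~\ref{thm:law} thus ends where the random map stops being a small
perturbation of the deterministic one.

Finally, the rotation sectors of a folded node with eigenvalue ratio $\mu$ have
width of order $\eps^{(1-\mu)/2}$~\cite{BKW}. If $z_1^*$ lies in the middle third
of a sector, then by Theorem~\ref{thm:upper} the sample path returns to the same
sector with probability tending to one, provided
\[
\sigma'\ll\eps^{(1-\mu)/2}\qquad\text{and}\qquad
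\sigma\ll\eps^{3(1-\mu)/8}\abs{\log\eps}^{-1/2}\;.
\]
In the range of Theorem~\ref{thm:lower}, this conclusion fails if either $\ll$ is
replaced by $\gg$. These statements concern the sector of reinjection. The number
of small oscillations that follow depends in addition on the noise at the folded
node~\cite{BGK12,BGK}.

\section{An example -- The Koper model}\label{sec:Koper}

For the parameter values $k=-10$, $\lambda=-7$, $\eps_2=1$, in the notation
of~\cite[Section~7]{BGK}, the Koper model has
\[
f=y-x^3+3x\;,\qquad g=(14-10x-2y+z,\ y-7-z)\;.
\]
Take constant $F,G$ satisfying (A4), and $P=(1/2,-2,z_0)$ with $-9\le z_0<-5$. The
fast orbit of $P$ ends at $x=-2$. As long as $\abs y\le2$, the interval $[-9,-5)$
is invariant for $z$. On the sheet $x\le-1$ we have $g_1\ge11$. So the slow orbit
reaches a fold point $p_*=(-1,2,z_*)$ with $z_*<-5$, at which $f_{xx}=6$ and
$f_Yg=20+z_*>0$.

The jump ends at $x^+=2$. On this sheet $g_1\le9-4x-2x^3$, which is negative for
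$x\ge1.3$, and hence for $y\ge-1.7$. Thus (A1)--(A3) hold for a suitable rectangle
$\Sigma_1\subset\{y=-1.7\}$. The vectors $g(p_*)$ and $g(x^+,Y_*)$ differ by
$(30,0)$ and share the nonzero second component $-5-z_*$, so (A5) holds too. All
three theorems apply, with
\[
\beta=\frac{4(20+z_*)}{3\abs F^2}\,\frac\eps{\sigma^2}\;,
\]
and so does the counterexample of Section~\ref{ssec:cons}.

\appendix

\section{Technical lemmas}\label{app}

\begin{lem}\label{lem:mart}
\begin{itemize}
\item[(a)] A real continuous martingale with $M_0=0$ and quadratic variation at
most $V$ satisfies $\P\{\sup\abs M\ge h\}\le2\e^{-h^2/(2V)}$.
\item[(b)] Let $\Q$ be the measure under which $W$ has an adapted drift
$\theta_s$, of cost $\int\abs{\theta_s}^2\dd s\le V$. Then
$\P(\Omega')\ge\Q(\Omega')^2\e^{-V}$ for every event $\Omega'$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Doob's inequality for the exponential martingale. In (b), the Girsanov
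density has second moment at most $\e^V$, and one applies the Cauchy--Schwarz
inequality.
\end{proof}

Let $b$ be a Brownian motion and $\beta\in(0,\infty]$. Following~\cite{RRV}, let
$\Lambda_\beta$ be the infimum of
\[
Q(\phi)=\int_0^\infty(\phi'^2+x\phi^2)\dd x
+\frac2{\sqrt\beta}\int_0^\infty\phi^2\dd b
\]
over all $\phi$ with $\phi(0)=0$ and $\int\phi^2=1$ for which the first integral is
finite. It is almost surely finite, and $-\Lambda_\beta$ has the
Tracy--Widom$_\beta$ law. For $\beta=\infty$ we recover the constant
$\Lambda_\infty$, with minimizer $\psi(\Lambda_\infty-x)$. Let $\Lambda_\beta^S$
be the infimum over those $\phi$ that are supported in $[0,S]$.

\begin{lem}[Stochastic Airy operator]\label{lem:TW}
\begin{itemize}
\item[(a)] Almost surely, $\Lambda_\beta$ is continuous in $\beta\in(0,\infty]$.
As $\beta\to\infty$, $\frac12\sqrt\beta\,(\Lambda_\beta-\Lambda_\infty)$ converges
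to a centred Gaussian variable of variance $\int\psi^4$.
\item[(b)] As $\beta\to0$, the variable
\[
2\cdot3^{1/3}\abs{\log\beta}^{1/3}
\Bigl[-\Bigl(\frac\beta4\Bigr)^{2/3}\Lambda_\beta
-\Bigl(\frac38\log\frac1{\pi\beta}\Bigr)^{2/3}\Bigr]
\]
converges in law to the Gumbel distribution $\exp(-\e^{-x})$.
\item[(c)] Let $V$ be affine with slope $\lambda'>0$, and let
$\eps\dd R=(V+R^2)\dd t+\sigma\sqrt\eps\dd B$ with $R_0=-\infty$. The probability
that $R$ explodes in $[0,t]$ is
$\P\{(\lambda'\eps)^{2/3}\Lambda^S_{\beta'}\le V(t)\}$, where
$\beta'=4\lambda'\eps/\sigma^2$ and $S=\lambda't(\lambda'\eps)^{-2/3}$.
\item[(d)] There is a variable $\Lambda'$ with the law of $\Lambda_\beta$ such that
\[
\Lambda_\beta^S\ge\Lambda_\beta\ge
\bigl[\Lambda_\beta^S\wedge(\Lambda'+S/2)\bigr]-CS^{-2}\;.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) As a function of $\nu=2/\sqrt\beta$, extended to all real $\nu$, the infimum
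is finite and concave, hence continuous. By~\cite[Section~2]{RRV}, the noise term
is almost surely bounded by a multiple of the deterministic form. The simple
eigenvalue $\Lambda_\infty$ is therefore perturbed
analytically~\cite[Chapter~VII]{Kato}, with derivative
$\int\psi(\Lambda_\infty-x)^2\dd b_x$. This is the expansion of~\cite{EPS}.

(b) This is the theorem of Allez and Dumaz~\cite[Section~4]{AD}.

(c) Write $R=-\eps\phi'/\phi$. By Sturm's oscillation theorem for white-noise
potentials~\cite[Section~3]{RRV}, $R$ explodes in $[0,t]$ exactly when the lowest
Dirichlet eigenvalue of $-\eps^2\partial^2-V-\sigma\sqrt\eps\,\dot B$ on $[0,t]$
is nonpositive. Measure time backwards from $t$, in units of
$\eps^{2/3}\lambda'^{-1/3}$. The quadratic form of this operator then becomes, in
law, $(\lambda'\eps)^{2/3}Q-V(t)$ on $[0,S]$, with parameter $\beta'$.

(d) The first inequality is clear. For the second we use IMS localization. Choose
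$\chi_1,\chi_2$ supported in $[0,S]$ and $[S/2,\infty)$, with
$\chi_1^2+\chi_2^2=1$ and $\abs{\chi_i'}\le C/S$. Then
$Q(\phi)=Q(\chi_1\phi)+Q(\chi_2\phi)-\int(\chi_1'^2+\chi_2'^2)\phi^2$. By
translation, the infimum of $Q$ over functions supported in $[S/2,\infty)$ has the
law of $\Lambda_\beta+S/2$.
\end{proof}

\end{document}
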